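\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Comment}
\newcommand{\E}{\mathbb{E}}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{On Cooperation and Interference in Large Phase Fading Networks: Multi-Hop Is Order-Optimal under Receiver CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A central question in the theory of wireless networks is how much cooperation can gain over multi-hop transmission, in which each relay decodes and forwards and each receiver treats interference as noise. For extended networks of $K$ nodes with path-loss exponent $2\le\alpha<3$, hierarchical cooperation is known to raise the sum-rate from about $\sqrt K$ to about $K^{2-\alpha/2}$, provided that channel state information (CSI) is globally available. We study the same networks under i.i.d.\ phase fading when each node has perfect causal knowledge of its own incoming links only. We prove that the gain then disappears: for {\em every} $\alpha\ge2$, no code exceeds the $\sqrt K$ law by more than a polylogarithmic factor. The nodes are full-duplex, they may exchange CSI over the network, and neither the blocklength nor the amount of interaction is restricted. For grid networks we determine the {\em entire} multiple-unicast capacity region within a polylogarithmic factor and show that multi-hop achieves it. These conclusions are out of reach of the cut-set bound. They follow from a new genie-aided bound which holds for every cut of every phase fading network.
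\end{abstract}

\section{Introduction}
The simplest way to operate a network of $K$ wireless nodes is multi-hop transmission: the relays use decode-and-forward (DF) and all receivers treat interference as noise. Gupta and Kumar \cite{GK} showed that for random traffic this gives a sum-rate of about $\sqrt K$. Whether other codes can do better has mostly been studied for {\em extended} networks, in which the node density is fixed and the received power decays with the distance $r$ as $r^{-\alpha}$. Multi-hop was shown to be order-optimal for $\alpha>6$ in \cite{XK}, and the threshold was lowered to $4$ in \cite{JVK,AJV,XK2}. For the phase fading model, \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} proved that the scaling exponent of the sum-rate capacity is $1/2$ for $\alpha\ge3$ and $2-\alpha/2$ for $2\le\alpha<3$. The second exponent is achieved by hierarchical cooperation. Niesen, Gupta and Shah treated arbitrary node placements \cite{NGS} and general traffic \cite{NGS2}.

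In \cite{OLT,NGS,NGS2}, the fading of all links is known at all nodes. Two bits per coefficient suffice for this purpose \cite{NGS}, but these bits are still supplied at no cost. Work on small cooperative networks, such as \cite{KGG}, commonly assumes only {\em receiver} CSI (Rx-CSI), meaning that each node knows its own incoming links. Under this assumption, Zahavi and Dabora \cite{ZD} gave weak interference conditions under which DF, together with treating interference as noise, achieves the sum-rate capacity of the phase fading Z-interference channel with a relay. We ask whether the same simple strategy remains essentially optimal, in the same fading and CSI model, when the network is large and fully connected.

Several limits of cooperation are known. The bound of \cite{FMM} rests on electromagnetic constraints that rule out independent phases, and that of \cite{LHA} on the inability of a receiver to estimate many fading coefficients. Neither effect is present in our model. The works \cite{HC,DMS} quantify the overhead of particular hierarchical schemes. The difficulty in treating all codes is that the cut-set bound lets the receivers on one side of a cut pool their observations, and their CSI with them. For the cut that halves the network it therefore still gives the exponent $2-\alpha/2$. The improvements of the cut-set bound in \cite{WO,LO,EGN} are built around the single-relay channel. To our knowledge, the scaling exponent under Rx-CSI has not been determined for any $2\le\alpha<3$.

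\subsection*{Main Contributions}
We determine this exponent. The results are as follows:
\begin{itemize}
\item We bound the rate across {\em any cut of any phase fading network} with Rx-CSI (Theorem~\ref{thm:cut}). The bound depends only on the link strengths.
\item For every $\alpha\ge2$ we show that the transport capacity of an extended network is at most $K$ times a polylogarithmic factor. Hence {\em the scaling exponent of the sum-rate capacity is $1/2$} (Theorem~\ref{thm:main}). For $\alpha=2$, the exponent with global CSI is $1$.
\item For grid networks we describe the $K(K-1)$-dimensional capacity region within a polylogarithmic factor by $O(K)$ inequalities. DF with interference treated as noise achieves this region {\em for every traffic pattern} (Theorem~\ref{thm:main}).
\end{itemize}

The proof borrows two ideas. The first is that the probability of the transcript of a protocol factors over the participants. This underlies the lower bounds for distributed estimation in \cite{BGMNW,HLPS}, where the unknown has a product prior, whereas here it is a codeword of an arbitrary code with feedback. The second is to obtain a converse by emulating a channel, as in \cite{KEM}; the loss of our emulation is charged to the entropy of the relay's output, in the spirit of \cite{LO}. The new ingredients are a low-rate genie that emulates the observations of all receivers by {\em signed} measures, and a method for turning these measures into causal predictors.

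Section~\ref{sec:model} presents the model. Section~\ref{sec:cut} proves the bound for arbitrary cuts, Section~\ref{sec:large} applies it to large networks, and Section~\ref{sec:concl} concludes. Three lemmas are proved in the appendices.

\section{Notation and System Model}\label{sec:model}
Logarithms are natural, $j=\sqrt{-1}$, and $X^i=(X_1,\dots,X_i)$. We write $D(\cdot\|\cdot)$ for relative entropy, $\mu(f)=\int f\,d\mu$, and $\|X\|_q=(\E|X|^q)^{1/q}$. For $w\in\mathbb C\cong\mathbb R^2$, $\partial_w$ is the directional derivative along $w$. The letters $C$ and $c$ denote positive constants that may change from line to line. They are absolute, except in Section~\ref{sec:large}.

The network has $K\ge2$ full-duplex nodes. At time $i$, node $k$ receives
\begin{equation}\label{eq:model}
Y_{k,i}=\sum_{l\ne k}H_{lk,i}X_{l,i}+Z_{k,i},\qquad H_{lk,i}=\sqrt{\SNR_{lk}}\,e^{j\Theta_{lk,i}} .
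\end{equation}
The constants $\SNR_{lk}\ge0$ are known everywhere. The noises are $\mathcal{CN}(0,1)$, the phases are uniform on $[0,2\pi)$, and all of them are independent of each other and of the messages. The {\em observation} of node $k$ at time $i$ consists of $Y_{k,i}$ and $(\Theta_{lk,i})_{l\ne k}$.

\begin{definition}\rm
A code of length $n$ and rates $R=(R_{lk})_{l\neq k}$ has independent messages $M_{lk}$, uniform on sets of size $\lceil e^{nR_{lk}}\rceil$. Node $l$ holds $M_l=(M_{lk})_k$. The input $X_{k,i}$ is a function of $M_k$ and of the observations of node $k$ before time $i$, and $\frac1n\sum_i\E|X_{k,i}|^2\le1$. After time $n$, node $k$ estimates $(M_{lk})_l$ from $M_k$ and its observations.
\end{definition}

\begin{definition}\rm
The rates $R$ are achievable if there are codes for which the probability that any estimate is wrong tends to zero as $n\to\infty$. The capacity region $\mathcal C$ is the closure of the set of achievable rates. For a set of nodes $\cS$, let $R(\cS)=\sum_{l\in\cS,\,k\notin\cS}R_{lk}$.
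\end{definition}

\begin{remark}\rm
Any node may act as a relay and may send feedback, including descriptions of its fading coefficients. The only restriction is that all such information travels through \eqref{eq:model}.
\end{remark}

Throughout, we put
\[
L=\log\Big(10K\big(1+\max_{l,k}\SNR_{lk}\big)\Big),\qquad \eps=e^{-3L}.
\]

\section{Cut Analysis: A Genie-Aided Upper Bound}\label{sec:cut}
Fix a nonempty set of nodes $\cS$, with complement $\cR$, and numbers $s_l\ge0$ for $l\in\cS$. For $k\in\cR$ define
\begin{equation}\label{eq:sr}
\sigma_k=\max_{l\in\cS}s_l\SNR_{lk},\qquad \rho_k=\sum_{l\in\cS:\,s_l>0}\SNR_{lk}.
\end{equation}

\subsection{Preliminaries}
The first lemma supplies a smooth substitute for the $\mathcal{CN}(0,1)$ density $\gamma$.

\begin{lemma}\label{lem:noise}
There are an absolute constant $C_0\ge1$ and a positive probability density $\phi$ on $\mathbb C$ such that $\phi\ge(1-\eps)\gamma$ and, with $\Omega=C_0L$,
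\begin{equation}\label{eq:bern}
|\partial_{w_1}\cdots\partial_{w_m}\phi|\le\Omega^m|w_1|\cdots|w_m|\,\phi\qquad\text{for all }m\ge1\text{ and }w_1,\dots,w_m\in\mathbb C.
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:noise}.\end{proof}

Let $\mathcal G=\eps^2(\mathbb Z+j\mathbb Z)$. The {\em genie} is the following channel from $x\in\mathcal G^{\cS}$ to $V=(V'_l,V''_l)_{l\in\cS}$. Call $l$ {\em light} if $|x_l|^2<s_l/2$, and {\em heavy} otherwise. Put $p_l=|x_l|^2/s_l$ if $l$ is light and $p_l=1$ if $l$ is heavy. With independent $G_l\sim\mathcal{CN}(0,1)$ and $\beta_l\sim\mathrm{Bernoulli}(p_l)$, set
\begin{equation}\label{eq:genie}
V'_l=x_l\mathbf 1\{l\text{ light}\}+\sqrt{s_l}\,G_l,\qquad
V''_l=\begin{cases}x_l,&\beta_l=1,\\ *,&\beta_l=0.\end{cases}
\end{equation}

For the next two lemmas fix $k\in\cR$, and write $S_l=\SNR_{lk}$ and $h_l=\sqrt{S_l}e^{j\theta_l}$. Let $W_x$ be the law of $d=(\theta,y)$, where $\theta=(\theta_l)_{l\in\cS}$ is uniform and $y$ has conditional density $\phi(y-\sum_{l\in\cS}h_lx_l)$. Put
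\[
\sigma=\eps+\sigma_k,\qquad\kappa=\Omega^2\sigma,\qquad
\rho(x)=\sum_{l:\,s_l>0}S_l|x_l|^2+\eps\sum_{l:\,s_l=0}S_l|x_l|^2 .
\]

\begin{lemma}\label{lem:signed}
There are finite signed measures $\Lambda_v$ of total mass one, indexed by the genie output $v$, with the following properties. If $V$ is generated from $x$ and $f$ is bounded, then $\E\Lambda_V(f)=W_x(f)$. Let $q\ge2$ be even, let $0<\tau\le1$, and put $\vartheta=q\kappa\big(\tau^{-1}+q\Omega^2\rho(x)\big)$. If $\vartheta$ is smaller than a suitable absolute constant, then
\begin{equation}\label{eq:mom}
\|\Lambda_V(f)-W_x(f)\|_q\le C\sqrt\vartheta\;\|f\|_{L^{1+\tau}(W_x)} .
\end{equation}
\end{lemma}
\begin{proof}See Appendix~\ref{app:signed}.\end{proof}

Consider a sequence $\Pi=(\Pi_1,\dots,\Pi_r)$ of discrete random pairs $\Pi_i=(U_i,U'_i)$, with $H(\Pi)<\infty$. For side information $A$, define
\[
\cH(A)=\sum_{i=1}^rH(U_i|\Pi^{i-1},A).
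\]
This is the smallest logarithmic loss with which the $U_i$ can be predicted causally. The next lemma bounds the cost of using the genie output in place of one observation. The bound does not depend on $r$.

\begin{lemma}\label{lem:pred}
Let $(X,D,\Pi)$ have any joint law, where $X\in\mathcal G^{\cS}$ and $D$ takes values $(\theta,y)$. Generate $V$ from $X$ by \eqref{eq:genie}, using fresh randomness. Then, with $b=\E\,D(P_{D|X,\Pi}\|W_X)$,
\[
\cH(V)\le\cH(D)+(1+CL^4\sigma)\,b+CL^7\sigma\big(1+\E\rho(X)\big).
\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:pred}.\end{proof}

\subsection{The Upper Bound}
\begin{theorem}\label{thm:cut}
Consider the phase fading network with Rx-CSI of Section~\ref{sec:model}. For every $\cS$ and all $s_l\ge0$, every $R\in\mathcal C$ satisfies
\begin{equation}\label{eq:cut}
R(\cS)\le CL^7\bigg(1+\sum_{l\in\cS}\frac1{1+s_l}+\sum_{k\notin\cS}(1+\rho_k)\sigma_k\bigg),
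\end{equation}
where $\sigma_k$ and $\rho_k$ are given by \eqref{eq:sr} and $C$ is an absolute constant.
\end{theorem}

\begin{remark}\rm
Suppose that each side of the cut has $m$ nodes, that $\SNR_{lk}=1/m$ across the cut, and that the other SNRs are at most polynomial in $m$. A single decoder holding all the observations of $\cR$ would see a MIMO channel with capacity of order $m$. Taking $s_l=\sqrt m$ in \eqref{eq:cut} gives $R(\cS)=O(\sqrt m\log^7m)$.
\end{remark}

The proof of Theorem~\ref{thm:cut} has three steps:
\begin{enumerate}
\item We record the network's activity in a discrete transcript whose law nearly factors over the nodes.
\item We show that the genie predicts each receiver's part of the transcript almost as well as the channel inputs do.
\item We bound the information carried by the genie and combine the estimates.
\end{enumerate}
Fix a sequence of codes with vanishing error probability, and let $M$ denote all the messages.

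\subsection{Step 1: The Transcript}
Let $\hat X_{k,i}\in\mathcal G$ be obtained by rounding both coordinates of $X_{k,i}$ toward zero. Put $\Pi_{k,i}=\hat X_{k,i}$ for $i\le n$, and let $\Pi_{k,n+1}$ be the list of estimates made by node $k$. Write $\Pi_{\mathcal A}$ for the part of the transcript $\Pi$ that belongs to a set of nodes $\mathcal A$.

The distribution $\omega(x)\propto(1+|x|/\eps^2)^{-3}$ on $\mathcal G$ satisfies
\begin{equation}\label{eq:len}
-\log\omega(x)\le CL+\eps|x|^2 .
\end{equation}
By the power constraint and Fano's inequality, $H(\Pi)<\infty$ and
\begin{equation}\label{eq:Hk}
H(\Pi_k|M)\le CnL+o(n).
\end{equation}

Consider a {\em surrogate} network that uses the same code, but in which \eqref{eq:model} is driven by the inputs $\hat X_{l,i}$ and the noise has density $\phi$. By Lemma~\ref{lem:noise}, $\log\phi$ is $\Omega$-Lipschitz, and hence $D(\gamma(\cdot-e)\|\phi)\le2\eps+\Omega|e|$ for every $e\in\mathbb C$. Rounding changes a received signal by at most $2\eps^2K\max\sqrt{\SNR_{lk}}$. By the chain rule, the relative entropy between the true and the surrogate laws of $(M,\Pi)$ is therefore at most $Cn$.

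Let $F_k(\pi,m)$ be the probability that node $k$, holding $m_k$, produces $\pi_k$ when its surrogate observations are generated from the inputs listed in $\pi$. Each node sees only its own phases and noise, and these are independent across nodes. Hence the surrogate probability of $\pi$ given $m$ is $\prod_kF_k(\pi,m)$. {\em This is where the Rx-CSI assumption is used.} With $\ell_k=-\E\log F_k(\Pi,M)$, the expectation being under the true law, we obtain
\[
\sum_k\ell_k\le H(\Pi|M)+Cn .
\]
For a fixed $\pi_{\mathcal A}$, the product $\prod_{k\notin\mathcal A}F_k$ is the law of the remaining transcript when the inputs of $\mathcal A$ are frozen at $\pi_{\mathcal A}$. Thus $P_{\Pi_{\mathcal A}|M}\prod_{k\notin\mathcal A}F_k$ is a conditional distribution of $\pi$, and $H(\Pi|M)\le H(\Pi_{\mathcal A}|M)+\sum_{k\notin\mathcal A}\ell_k$. It follows that
\begin{equation}\label{eq:fact}
\sum_{k\in\mathcal A}\ell_k\le H(\Pi_{\mathcal A}|M)+Cn\qquad\text{for every }\mathcal A .
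\end{equation}
In particular, \eqref{eq:Hk} gives $\ell_k\le CnL+o(n)$.

\subsection{Step 2: Predicting One Receiver from the Genie}
Write $X_t=(\hat X_{l,t})_{l\in\cS}$, and generate $V^n$ from $X^n$ by $n$ independent uses of \eqref{eq:genie}. The nodes do not see $V^n$, which serves only in the analysis. Fix $k\in\cR$ and let
\[
\cH_k(A)=\sum_{i=1}^{n+1}H(\Pi_{k,i}|\Pi_{\cR}^{i-1},M_{\cR},A).
\]

For $d^n=(\theta_t,y_t)_{t\le n}$, feed node $k$ at time $t$ with the phases $\theta_t$ on the links from $\cS$, with fresh uniform phases on the other links, and with the output $y_t+\sum_{l\in\cR\setminus\{k\}}H_{lk,t}\hat x_{l,t}$. Let $g(\pi_{\cR},m_k,d^n)$ be the probability that it then produces $\pi_k$. For fixed $(m_k,d^n)$, this is a product of conditional distributions of $\pi_{k,i}$ given $\pi_{\cR}^{i-1}$. Moreover, $F_k$ is the integral of $g$ with respect to $\prod_tW_{x_t}$.

Given $(M,\Pi)$, draw $D^n$ with density $g/F_k$ relative to $\prod_tW_{X_t}$, independently of $V^n$. Put $b_t=\E\,D(P_{D_t|D^{t-1},M,\Pi}\|W_{X_t})$. The chain rule gives $\sum_tb_t=\ell_k+\E\log g$. Since $g\le1$ and $\cH_k(D^n)\le-\E\log g$,
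\begin{equation}\label{eq:bt}
\sum_tb_t\le\ell_k,\qquad \cH_k(D^n)+\sum_tb_t\le\ell_k .
\end{equation}

Apply Lemma~\ref{lem:pred} to $(X_t,D_t,\Pi_{\cR})$, with $U_i=\Pi_{k,i}$, conditionally on $(M_{\cR},D^{t-1},V_{t+1}^n)$. By convexity of relative entropy, the average of the quantity $b$ in the lemma is at most $b_t$. Hence
\[
\cH_k(D^{t-1},V_t^n)\le\cH_k(D^t,V_{t+1}^n)+(1+CL^4\sigma)b_t+CL^7\sigma\big(1+\E\rho(X_t)\big).
\]
Sum over $t$. Using \eqref{eq:bt}, the bound $\ell_k\le CnL+o(n)$, and $\frac1n\sum_t\E\rho(X_t)\le\rho_k+1$, we obtain
\begin{equation}\label{eq:step2}
\cH_k(V^n)\le\ell_k+CnL^7(\eps+\sigma_k)(1+\rho_k)+o(n).
\end{equation}

\subsection{Step 3: The Rate across the Cut}
Compare $V'_l$ with $\mathcal{CN}(0,s_l)$. Compare $V''_l$ with the law that gives mass $1-\eps$ to $*$ and mass $\eps\omega(x)$ to each $x\in\mathcal G$. By \eqref{eq:len}, the relative entropy of $(V'_l,V''_l)$ given $x_l$ from the product of these laws is at most $CLp_l+\eps|x_l|^2+2\eps$. We have $p_l\le\min\{1,2|x_l|^2/s_l\}$ when $s_l>0$, so by concavity the average of $p_l$ is at most $3/(1+s_l)$. This also holds when $s_l=0$. Therefore
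\begin{equation}\label{eq:cost}
I(X^n;V^n|M_{\cR})\le CnL\Big(1+\sum_{l\in\cS}\frac1{1+s_l}\Big).
\end{equation}
The transcript $\Pi_{\cR}$ contains the estimates of all messages that cross the cut. By Fano's inequality,
\begin{align*}
nR(\cS)-o(n)&\le H(\Pi_{\cR}|M_{\cR})-H(\Pi_{\cR}|M)\\
&\stackrel{(a)}{\le} I(X^n;V^n|M_{\cR})+\sum_{k\in\cR}\cH_k(V^n)-H(\Pi_{\cR}|M)\\
&\stackrel{(b)}{\le} I(X^n;V^n|M_{\cR})+\sum_{k\in\cR}\big(\cH_k(V^n)-\ell_k\big)+Cn .
\end{align*}
Here (a) uses the Markov chain $(M,\Pi)-X^n-V^n$, the chain rule and subadditivity of entropy, and (b) uses \eqref{eq:fact}. Substitute \eqref{eq:step2} and \eqref{eq:cost}, note that $\eps\sum_k(1+\rho_k)\le1$, and let $n\to\infty$. This proves Theorem~\ref{thm:cut}. \hfill$\blacksquare$

\section{Large Network Analysis: The Optimality of Multi-Hop}\label{sec:large}
We now place the nodes in the plane, at distances $r_{lk}$, and let $\SNR_{lk}=S_0r_{lk}^{-\alpha}$ with fixed $S_0>0$ and $\alpha\ge2$. In this section the constants may depend on $S_0$ and $\alpha$.

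The {\em grid network} has $K=4^J$ nodes at the points of $\{1,\dots,2^J\}^2$. For each $a\in\{1,2,4,\dots,2^{J-1}\}$, partition it into {\em blocks} of size $a\times a$. Define
\[
\mathcal P=\big\{R\ge0:\ R(\cS)\le a\text{ and }R(\cS^c)\le a\text{ for every block }\cS\text{ of side }a\big\}.
\]
Let $\mathcal C_{\rm MH}$ be the set of rates achieved by DF between neighboring nodes, with all interference treated as noise. The {\em random network} has $K$ nodes placed independently and uniformly in a square of area $K$.

\begin{theorem}\label{thm:main}
Under phase fading with Rx-CSI, the following hold for every $\alpha\ge2$.
\begin{enumerate}
\item[(a)] Suppose that the nodes lie in a square of side $K$, that $r_{lk}\ge1/K$ for all $l\neq k$, and that each unit square contains at most $\nu$ nodes. Then every $R\in\mathcal C$ satisfies
\[
\sum_{l\ne k}R_{lk}r_{lk}\le C\nu K\log^9K .
\]
\item[(b)] For the grid network,
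\[
\frac{c}{\log^2K}\,\mathcal P\ \subseteq\ \mathcal C_{\rm MH}\ \subseteq\ \mathcal C\ \subseteq\ C\log^9K\cdot\mathcal P .
\]
\item[(c)] Pair sources with destinations by a uniformly random permutation, and let $C_{\rm sum}$ be $K$ times the largest common rate. For both the grid network and the random network,
\[
C_{\rm sum}\le C\sqrt K\log^{11}K
\]
with probability tending to one. For the grid network, $C_{\rm sum}\ge c\sqrt K/\log^2K$ for every permutation.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
Multi-hop attains the exponent $1/2$ in the random network as well \cite{GK,FDTT}. Thus, for $2\le\alpha<3$, the entire gain in the exponent found in \cite{OLT} depends on the nodes being given CSI beyond their own incoming links.
\end{remark}

We prove the upper bounds in (a) and (b), then the lower bound in (b), and then deduce (c). In all cases $L\le C\log K$.

\subsection{An Upper Bound on the Transport Capacity}
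As in \cite{AJV}, we average over straight cuts. Cut along the vertical line with abscissa $t$, and let $\cS$ be either side. Let $d_v$ be one plus the distance from node $v$ to the line. Choose $s_l=d_l$ if $d_l>2$, and $s_l=0$ otherwise, so that $1/(1+s_l)\le2/d_l$.

If $s_l>0$ and $k\notin\cS$, then $r_{lk}\ge1$ and $r_{lk}\ge(d_l+d_k)/3$. Consequently,
\[
\sigma_k\le\max_l\frac{9S_0d_l}{(d_l+d_k)^2}\le\frac{9S_0}{d_k},\qquad
\rho_k\le S_0\sum_{l:\,r_{lk}\ge1}r_{lk}^{-2}\le C\nu\log K .
\]
Theorem~\ref{thm:cut} gives $R(\cS)\le C\nu\log^8K\,(1+\sum_v1/d_v)$. Integrate over $t$ in an interval of length $K$ that contains all the abscissas. Each term $1/d_v$ contributes at most $2\log(1+K)$. Adding the two directions, each $R_{lk}$ is weighted by the horizontal distance between $l$ and $k$. The same argument applies to horizontal lines, and (a) follows.

\subsection{An Upper Bound on the Capacity Region}
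Fix a block of side $a$. For a node $v$, let $d_v\ge1$ be its distance in the maximum norm to the nearest point of $\mathbb Z^2$ on the other side of the block's boundary. Nodes $l$ and $k$ on opposite sides satisfy $r_{lk}\ge\max\{d_l,d_k\}$. Inside the block, $d_v\le a$ and at most $4a$ nodes have a given value of $d_v$. Outside it, at most $8(a+d)$ nodes have $d_v=d$. Hence
\begin{equation}\label{eq:sums}
\sum_{v\text{ inside}}\frac1{d_v}+\sum_{v\text{ outside}}\min\Big\{\frac1{d_v},\frac a{d_v^2}\Big\}\le Ca\log K .
\end{equation}
For the traffic leaving the block, take $s_l=d_l$. Then $\sigma_k\le S_0\min\{1/d_k,a/d_k^2\}$. For the traffic entering it, take $s_l=\max\{d_l,d_l^2/a\}$. Then $\sigma_k\le S_0/d_k$. In both cases $\rho_k\le C\log K$, so \eqref{eq:cut} and \eqref{eq:sums} bound the traffic by $Ca\log^9K$. This is the last inclusion in (b).

\subsection{An Achievable Rate Region}
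Divide time into four equal slots, one for each direction of the grid. In each slot, every node transmits to its neighbor in that direction with an independent Gaussian codebook. The interference power at a receiver is at most $C\log K$. Treating it as noise, all directed edges of the grid simultaneously support the rate $c/\log K$.

It remains to route any $R\in\mathcal P$ with a load of at most $C\log K$ per edge. We use hierarchical routing of the type introduced in \cite{MMVW}. The flow from $l$ to $k$ is spread uniformly over successively larger blocks containing $l$, until it covers the smallest block (or the whole grid) that also contains $k$. It is then collected at $k$ by the reverse procedure.

To pass from a block of side $a$ to its parent, send an equal share from each node $u$ of the block to each node $v$ of the parent, first along the row of $u$ and then along the column of $v$. Each edge carries at most a fraction $1/a$ of this flow. Only traffic that leaves the block makes this move, and its total rate is at most $a$. A block therefore loads each edge of its parent by at most $1$, and the same holds during collection. The total load is at most $8J$, which proves (b).

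\subsection{The Scaling of the Sum-Rate Capacity}
On the grid, permutation traffic with common rate $K^{-1/2}$ lies in $\mathcal P$, because $a^2K^{-1/2}\le a$. This gives the lower bound in (c).

The grid satisfies the assumptions of (a) with $\nu=4$. By a union bound, so does the random network with $\nu=C\log K$, with probability tending to one. In either network, a given source is within distance $\sqrt K/\log K$ of its destination with probability $O(\log^{-2}K)$. By Markov's inequality, at least half of the pairs are farther apart, with probability tending to one. Part (a) now gives the upper bound in (c), and Theorem~\ref{thm:main} is proved. \hfill$\blacksquare$

\subsection{Discussion}
\begin{remark}\rm
Descriptions of a capacity region by cuts around blocks were obtained under global CSI in \cite{NGS2}. For $\alpha<3$, cooperation then carries a rate of about $a^{4-\alpha}$ across the boundary of a block of side $a$. Under Rx-CSI this rate is about $a$, the length of the boundary.
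\end{remark}

\begin{remark}\rm
The powers of the logarithm have not been optimized. Because of the factor $1+\rho_k$ in \eqref{eq:cut}, our results do not settle the case of dense networks, in which the SNR grows polynomially with $K$. They also rely on the phases being independent over time. If the phases stay fixed for long enough, the cost of distributing them is negligible.
\end{remark}

\section{Conclusions}\label{sec:concl}
We derived a bound on the rate across any cut of a phase fading network whose nodes know only their incoming links. The bound reflects the fact that a receiver cannot pass on all of its CSI along with its received signal. It shows that the $\sqrt K$ law is an information-theoretic limit for extended networks at every path-loss exponent $\alpha\ge2$. On the grid, DF with interference treated as noise is within a polylogarithmic factor of optimal for all traffic patterns.

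\appendices
\numberwithin{equation}{section}

\section{Proof of Lemma \ref{lem:noise}}\label{app:noise}
Let $w(y)=(1+|y|^2)^{-2}$, so that $w(y-z)\le Cw(y)(1+|z|)^4$. Fix a real radial Schwartz function $\chi$ whose Fourier transform equals $1$ on the unit disc and vanishes outside the disc of radius $2$. Put $\chi_A(y)=A^2\chi(Ay)$, and take $A=C'L$ with $C'$ a large absolute constant. Let $\tilde w$ be the probability density proportional to $w*\chi^2$. It satisfies $cw\le\tilde w\le Cw$. Define
\[
\phi=(1-\eps)\,\gamma*\chi_A+\eps\tilde w ,
\]
which has integral one. Below, $\partial^m$ is any product of $m$ derivatives along unit vectors.

Let $e=\gamma*\chi_A-\gamma$ and $0\le m\le L$. The Fourier transform of $\partial^me$ vanishes for $|\xi|\le A$. This transform and its derivatives up to order four are bounded by $C(m+1)^4(1+|\xi|)^{m+4}e^{-|\xi|^2/4}$. For large $C'$, Fourier inversion gives
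\begin{equation}\label{eq:e}
|\partial^me|\le Ce^{-A^2/8}w\le\eps\tilde w/2 .
\end{equation}
In particular, $\phi\ge(1-\eps)\gamma+\eps\tilde w/2$.

Suppose that $F$ has its spectrum in the disc of radius $2A$ and that $|F|\le aw$. Then $F=F*\chi_{2A}$, so $|\partial F|\le a\,w*|\partial\chi_{2A}|\le CAaw$. By iteration, both $|\partial^m\tilde w|$ and $|\partial^m\phi|$ are at most $(CA)^mw$ for $m\ge1$. For $m>L$ this proves \eqref{eq:bern}, since $w\le C\phi/\eps\le Ce^{3m}\phi$.

For $1\le m\le L$ we have $|\partial^m\gamma|\le(C(|y|+m))^m\gamma$. This is at most $(CA)^m\gamma$ when $|y|\le A$, and at most $\eps w$ when $|y|>A$. Together with \eqref{eq:e} and the bound on $\partial^m\tilde w$, this gives $|\partial^m\phi|\le(CA)^m\phi$. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:signed}}\label{app:signed}
We use two hypercontractive inequalities.
\begin{itemize}
\item Nelson \cite{Nelson}: if $F_m$ lies in the $m$th Hermite chaos of a Gaussian vector and $q\ge2$, then $\|\sum_mF_m\|_q^2\le\sum_m(q-1)^m\|F_m\|_2^2$.
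\item Weissler \cite{Weissler}, tensorized over a product of circles: if $\Psi(\theta)$ has Fourier coefficients $\hat\Psi(\eta)$ and $0<\tau\le1$, then $\sum_\eta\tau^{|\eta|}|\hat\Psi(\eta)|^2\le\|\Psi\|_{1+\tau}^2$, where $|\eta|=\sum_l|\eta_l|$.
\end{itemize}

\subsubsection*{Construction}
For fixed $\theta$, let $T_l$ translate functions of $y$ by $h_lx_l$. Define the commuting operators
\[
A_l=\begin{cases}
I-\partial_{h_lV'_l},&V''_l=*,\\
I-\partial_{h_lV'_l}+p_l^{-1}(T_l-I+\partial_{h_lx_l}),&V''_l=x_l,\ l\text{ light},\\
T_l,&V''_l=x_l,\ l\text{ heavy}.
\end{cases}
\]
They are determined by $V$ and $\theta$. Let $\Lambda_V$ have density $(\prod_lA_l)\phi$ with respect to the uniform law of $\theta$ and Lebesgue measure in $y$. Each $A_l$ preserves integrals, so $\Lambda_V$ has mass one. The $A_l$ are independent and $\E A_l=T_l$, so $\E\Lambda_V=W_x$.

\subsubsection*{Expansion}
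From now on $l$ ranges over the light indices. Put $\zeta_l=\beta_l/p_l-1$, with $\zeta_l=0$ if $p_l=0$. Put $G_l^+=G_l$, $G_l^-=\bar G_l$ and $\partial^\pm=(\partial_1\mp j\partial_j)/2$, so that $\partial_w=w\partial^++\bar w\partial^-$. Then
\[
A_l=T_l\Big(I+\sum_\pm G_l^\pm(E_l^\pm+F_l^\pm)+\zeta_lB_l\Big),
\]
where
\[
E_l^\pm=-\sqrt{s_lS_l}\,e^{\pm j\theta_l}\partial^\pm,\qquad F_l^\pm=E_l^\pm(T_l^{-1}-I),\qquad B_l=I-T_l^{-1}(I-\partial_{h_lx_l}).
\]
Let $u_l=\Omega\sqrt{S_l}|x_l|$. Then $u_l^2\le\kappa p_l\le1$ and $\sum_lu_l^2\le\Omega^2\rho(x)$.

By \eqref{eq:bern} we may expand $T_l^{-1}=\exp(\partial_{h_lx_l})$ as a power series and bound it term by term. It follows that a product of the above operators, applied to a translate of $\phi$, is bounded pointwise by that translate times the following factors: $\sqrt\kappa$ for each $E_l^\pm$, $2\sqrt\kappa\,u_l$ for each $F_l^\pm$, and $u_l^2$ for each $B_l$. For the last factor we used $\sum_{m\ge2}(m-1)u^m/m!\le u^2$ for $u\le1$.

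Multiplying out gives
\[
\Lambda_V(f)=\sum_{\cI}\sum_\eta\zeta_{\cI}\,G^\eta\,c_{\cI,\eta},\qquad c_{\emptyset,0}=W_x(f).
\]
Here $\zeta_{\cI}=\prod_{l\in\cI}\zeta_l$, the vector $\eta$ has entries in $\{0,\pm1\}$ and vanishes on $\cI$, and $G^\eta$ is the corresponding product of the $G_l^\pm$. The $G^\eta$ are orthonormal, and $G^\eta$ lies in the chaos of order $|\eta|$. Each $c_{\cI,\eta}$ is a sum of $2^{|\eta|}$ terms $c_{\cI,\eta',\eta''}$, where $\eta'$ marks the factors $E$ and $\eta''$ marks the factors $F$.

Fix $\cI$, $\eta''$, and the numbers of positive and negative entries of $\eta'$, with total $m$. Then $|c_{\cI,\eta',\eta''}|\le\kappa^{m/2}|\hat\Psi(-\eta')|$ for a function $\Psi$ that does not otherwise depend on $\eta'$ and that satisfies
\[
|\Psi(\theta)|\le\prod_{l\in\cI}u_l^2\prod_{l:\,\eta''_l\ne0}(2\sqrt\kappa\,u_l)\int|f(\theta,y)|\,\phi\Big(y-\sum_{i\in\cS}h_ix_i\Big)dy .
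\]
By Jensen's inequality, the $L^{1+\tau}$ norm of the last integral is at most $N=\|f\|_{L^{1+\tau}(W_x)}$. Weissler's inequality and Cauchy--Schwarz now give
\[
\sum_\eta q^{|\eta|}|c_{\cI,\eta}|^2\le N^2\prod_{l\in\cI}u_l^4\cdot\sum_{m\ge0}(m+1)\Big(\frac{2q\kappa}\tau\Big)^m\prod_l(1+16q\kappa u_l^2).
\]
For small $\vartheta$, the product of the last two factors is at most $1+C\vartheta$. Its leading term $1$ is the contribution of $\eta=0$.

Let $v_{\cI}$ be the vector $(q^{|\eta|/2}c_{\cI,\eta})_\eta$, with the entry $c_{\emptyset,0}$ replaced by zero. In Euclidean norm, we have shown that $|v_\emptyset|\le C\sqrt\vartheta N$ and $|v_{\cI}|\le2N\prod_{l\in\cI}u_l^2$.

\subsubsection*{Moments}
Nelson's inequality, applied conditionally on $\zeta$, gives
\[
\|\Lambda_V(f)-W_x(f)\|_q\le|v_\emptyset|+\Big(\E\Big|\sum_{\cI\ne\emptyset}\zeta_{\cI}v_{\cI}\Big|^q\Big)^{1/q}.
\]
Since $p_l\le1/2$, all moments of $\zeta_l$ are nonnegative. Expanding the even power and comparing coefficients, we obtain
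\[
\E\Big|\sum_{\cI\ne\emptyset}\zeta_{\cI}v_{\cI}\Big|^q\le(2N\sqrt\vartheta)^q\prod_l\E\big(1+\zeta_lu_l^2/\sqrt\vartheta\big)^q .
\]
We have $q|\zeta_l|u_l^2/\sqrt\vartheta\le q\kappa/\sqrt\vartheta\le1$ and $u_l^4\E\zeta_l^2\le\kappa u_l^2$. Using $1+t\le e^t$, and $e^t\le1+t+t^2$ for $|t|\le1$, the product is at most $\exp(q^2\kappa\sum_lu_l^2/\vartheta)\le e$. This proves \eqref{eq:mom}. \hfill$\blacksquare$

\section{Proof of Lemma \ref{lem:pred}}\label{app:pred}
We may assume that $b$ and $\E\rho(X)$ are finite. We repeatedly use the variational inequality
\begin{equation}\label{eq:dv}
\mu(\log f)-D(\mu\|W)\le\log W(f),\qquad f\ge0 .
\end{equation}

\subsubsection*{1) Predictors}
Let $\lambda$ be the law under which $\theta$ is uniform and $y$ is independent of $\theta$, with density proportional to $\phi*w$, where $w(y)=(1+|y|^2)^{-2}$. Since $\log\phi$ is $\Omega$-Lipschitz, $(\phi*w)(y)\ge c\,\Omega^{-2}w(a)\phi(y-a)$ for every $a$. Also $|\sum_lh_lx_l|^2\le K\rho(x)/\eps$. Hence
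\[
dW_x/d\lambda\le\Gamma(x):=e^{CL}(1+\rho(x))^2 .
\]

A {\em predictor} is a function of $\pi$ of the form $\prod_iQ_i(u_i|\pi^{i-1})$, where the $Q_i$ are conditional distributions. Mixtures of predictors are predictors. In particular, the following are predictors:
\[
g_\pi(d)=\prod_iP(u_i|\pi^{i-1},D=d),\qquad B(\pi)=\prod_iP(u_i|\pi^{i-1}),\qquad B_0(\pi)=\lambda(g_\pi).
\]
Since $b<\infty$, we have $B_0(\Pi)>0$ almost surely, and we consider only histories of positive $B_0$-weight.

Let $\E_i$ denote the average over $u_i$ under $B_0(u_i|\pi^{i-1})$. We call a sequence $N_i(\pi^{i-1},u_i)$ a {\em martingale} if $\E_iN_i=N_{i-1}$ for every history $\pi^{i-1}$. If it is nonnegative and $N_0=1$, then $B_0N_r$ is a predictor. We shall construct such a martingale for each $v$ and use
\[
Q_v=(1-2\eps)B_0N_r+\eps B_0+\eps B .
\]
With $\mu=P_{D|X=x,\Pi=\pi}$ and $b_{x,\pi}=D(\mu\|W_x)$, define
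\[
\mathrm{loss}(x,\pi)=\mu(\log g_\pi)-b_{x,\pi}-\E[\log Q_V(\pi)\,|\,X=x].
\]
Since $\cH(V)\le-\E\log Q_V(\Pi)$, we have $\cH(V)-\cH(D)-b\le\E\,\mathrm{loss}(X,\Pi)$. By \eqref{eq:dv}, $\mu(\log g_\pi)-b_{x,\pi}\le\log(\Gamma(x)B_0(\pi))$. Therefore
\begin{equation}\label{eq:crude}
\mathrm{loss}\le\log(\Gamma(x)/\eps)\ \text{ always},\qquad \mathrm{loss}\le0\ \text{ if }\eps B(\pi)\ge\Gamma(x)B_0(\pi).
\end{equation}

\subsubsection*{2) Parameters}
We choose absolute constants in this order: a large $C_1$, a large $C_2$, and a small $c_1\le1$. Call $x$ {\em regular} if $L^6\sigma(1+\rho(x))\le c_1$. For any other $x$, \eqref{eq:crude} and $\sigma\ge\eps$ give
\[
\mathrm{loss}\le CL+2\sigma(1+\rho(x))\le CL^7\sigma(1+\rho(x)),
\]
as required. If no $x$ is regular, take $N_i\equiv1$ and the proof is complete. From now on $x$ is regular, and we write $W=W_x$. Then $1+\rho(x)\le1/\eps$, so $\Gamma(x)\le\Gamma_*=e^{CL}$.

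Let $q$ be an even integer in $[C_1L,C_1L+2]$, and put
\[
\tau=C_2q\kappa,\qquad J=\eps e^{1/\tau}.
\]
For small $c_1$ we have $\eps\le\tau\le1/3$ and $J/\Gamma_*\ge e^{1/(2\tau)}$. The quantity $\vartheta$ in Lemma~\ref{lem:signed} is at most $1/C_2+CC_1^2c_1$, and so can be made arbitrarily small. If $\eps\le f\le J$, then $\|f\|_{L^{1+\tau}(W)}\le eW(f)$. Thus \eqref{eq:mom} and Markov's inequality give
\begin{align}
\Pr\{\Lambda_V(f)<W(f)/2\}&\le e^{-q}&&\text{if }\eps\le f\le J,\label{eq:tail}\\
\|\Lambda_V(f)\|_4&\le2\Gamma_*\|f\|_{L^{1+\tau}(\lambda)}&&\text{for all bounded }f.\label{eq:four}
\end{align}

\subsubsection*{3) A bounded martingale}
Let $z_i(d)$ be the ratio of the products of the first $i$ factors of $g_\pi(d)$ and of $B_0(\pi)$. Then $z_0=1$, $\E_iz_i\le z_{i-1}$ and $\lambda(z_r)=1$. Set $\tilde f_0=1$ and
\[
\tilde f_i=(1-t)\min\{z_i,J\}+tJ,
\]
where $t=t(\pi^{i-1},d)\in[0,1]$ is chosen so that $\E_i\tilde f_i=\tilde f_{i-1}$. This is possible because, by induction, $\E_i\min\{z_i,J\}\le\min\{z_{i-1},J\}\le\tilde f_{i-1}\le J$. For each $d$, the sequence $f_i=\eps+(1-\eps)\tilde f_i$ is then a martingale, and
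\begin{equation}\label{eq:f}
f_0=1,\qquad\eps\le f_i\le J,\qquad f_r\ge(1-\eps)\min\{z_r,J\}.
\end{equation}

Put $e_i=\lambda\big((f_i-f_{i-1})^2/(f_i+f_{i-1})\big)$ and $A=4\Gamma_*/\eps^3$. Call $\pi$ {\em tame} if
\[
\max_i\lambda(f_i)\le A\qquad\text{and}\qquad\sum_i\E_ie_i\le A .
\]
This property does not involve $x$ or $v$.

Under the probability law $P_0(\pi)=B_0(\pi)\prod_iP(u'_i|\pi^{i-1},u_i)$, our martingales are martingales in the usual sense. From $t'\log(t'/t)-t'+t\ge(t'-t)^2/(2(t+t'))$ we obtain
\[
\E_{P_0}\sum_i\E_ie_i\le2\,\E_{P_0}\lambda(f_r\log f_r)\le2\log J\le2/\eps .
\]
By the inequalities of Doob and Markov, $P_0(\text{not tame})\le3/(\eps A)$. The true law of $\Pi$ is $P_0B/B_0$. Hence the event that $\Pi$ is not tame and $\eps B<\Gamma_*B_0$ has probability at most $\eps$. By \eqref{eq:crude}, the pairs with $x$ regular and $\pi$ not tame contribute at most $CL\eps$ to the expected loss.

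\subsubsection*{4) Restoring positivity}
For each $v$, the sequence $m_i=\Lambda_v(f_i)$ is a martingale with $m_0=1$, but it may become negative. Define the convex function
\[
\psi(t)=\begin{cases}\eps/4,&t\le0,\\ \eps/4+t^2/\eps,&0\le t\le\eps/2,\\ t,&t\ge\eps/2,\end{cases}
\]
and put
\[
\delta_i=\psi(m_i)-\psi(m_{i-1})-\psi'(m_{i-1})(m_i-m_{i-1})\ge0,\qquad \Xi_i=\sum_{i'\le i}\E_{i'}\delta_{i'} .
\]
Then $\psi(m_i)-\Xi_i$ is a martingale, and $\Xi_i$ is determined by $\pi^{i-1}$. Let $N_i=\psi(m_i)-\Xi_i$ as long as $\Xi_i\le\eps/4$, and let $N_i=N_{i-1}$ afterwards. This is a nonnegative martingale with $N_0=1$, and it completes the definition of $Q_v$. If $\Xi_r\le\eps^2/4$, then $N_r\ge(1-\eps)m_r$.

We claim that for regular $x$ and tame $\pi$,
\begin{equation}\label{eq:comp}
\Pr\{\Xi_r>\eps^2/4\}\le\eps^2 ,
\end{equation}
where the probability is over $V$. Since $0\le\psi'\le1$ and $\psi''\le2/\eps$,
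\begin{equation}\label{eq:breg}
\delta_i\le\min\big\{(m_i-m_{i-1})^2/\eps,\ |m_i-m_{i-1}|\big\}\,\mathbf 1\{\min(m_i,m_{i-1})<\eps/2\}.
\end{equation}
By \eqref{eq:tail}, the event in the indicator has probability at most $2e^{-q}$. H\"older's inequality and \eqref{eq:f} give
\[
\|f_i-f_{i-1}\|_{L^{1+\tau}(\lambda)}^2\le e_i\,\|f_i+f_{i-1}\|_{L^{(1+\tau)/(1-\tau)}(\lambda)}\le Ce_i\big(\lambda(f_i)+\lambda(f_{i-1})\big).
\]
If $\lambda(f_i)\le2\lambda(f_{i-1})$, the right side is at most $Ce_i\lambda(f_{i-1})$, and we use the first bound in \eqref{eq:breg}. Otherwise, Cauchy--Schwarz gives $e_i\ge\lambda(f_i)/6$, so the right side is at most $Ce_i^2$, and we use the second bound. In both cases, \eqref{eq:four} and Cauchy--Schwarz yield
\[
\E_V\delta_i\le C\Gamma_*^2\eps^{-1}e^{-q/2}\,e_i\big(1+\lambda(f_{i-1})\big).
\]
For tame $\pi$ it follows that $\E_V\Xi_r\le C\Gamma_*^2\eps^{-1}A^2e^{-q/2}$. This is at most $\eps^4/4$ when $C_1$ is large, which proves \eqref{eq:comp}.

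\subsubsection*{5) The performance of the predictor}
Fix a regular $x$ and a tame $\pi$. Put
\[
F=f_r/W(f_r)\le e^{1/\tau},\qquad \mathcal E=W(F\log F)\le1/\tau,\qquad\Delta=\Lambda_V(F)-1 .
\]
By \eqref{eq:tail} and \eqref{eq:comp}, outside an event of probability $2\eps^2$ we have $\Delta\ge-1/2$ and $Q_V/B_0\ge(1-3\eps)W(f_r)(1+\Delta)$. On that event we still have $\log(Q_V/B_0)\ge\log\eps\ge\log W(f_r)-1/\eps$. Since $\E\Delta=0$ and $\log(1+\Delta)\ge\Delta-\Delta^2$ for $\Delta\ge-1/2$,
\[
\E_V\log(Q_V/B_0)\ge\log W(f_r)-2\E\Delta^2-C\eps .
\]

To bound $\E\Delta^2$, let $t_i=2^iL$. Split $F=\sum_{i\ge0}F_i$, where $F_0=F\mathbf 1\{\log F\le t_0\}$ and $F_i=F\mathbf 1\{t_{i-1}<\log F\le t_i\}$ for $i\ge1$. Only indices with $t_i\le2/\tau$ occur. The weights $w_i=W(F_i)$ satisfy
\[
\sum_iw_i=1,\qquad\sum_iw_it_i\le L+2\mathcal E+2,\qquad\|F_i\|_{L^{1+1/t_i}(W)}\le C(w_i+e^{-t_i}).
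\]
Apply \eqref{eq:mom} to $F_i$, with $(2,1/t_i)$ in place of $(q,\tau)$. Summing over $i$ and using Cauchy--Schwarz gives $\E\Delta^2\le C\kappa(\mathcal E+L+\Omega^2\rho(x))$. Put $G=\log W(f_r)-\tau\mathcal E/6$. For large $C_2$ we conclude that
\begin{equation}\label{eq:low}
\E_V\log(Q_V/B_0)\ge G-C\kappa\big(L+\Omega^2\rho(x)\big).
\end{equation}

\subsubsection*{6) Comparison with the true observation}
Let $p=1/(1+\tau)$. Comparing second derivatives shows that
\[
1+p(t-1)-t^p\ge p(1-p)e^{-1}(t\log t-t+1)\qquad\text{for }0\le t\le e^{1/\tau}.
\]
Hence $p^{-1}\log W(F^p)\le-\tau\mathcal E/6$. Applying \eqref{eq:dv} to $F^p$, we find that every probability measure $\mu'$ satisfies
\begin{equation}\label{eq:pnorm}
\mu'(\log f_r)-D(\mu'\|W)\le G+\tau D(\mu'\|W).
\end{equation}

Let $a=\mu\{z_r>J\}$. Since $W\{z_r>J\}\le\Gamma_*/J\le e^{-1/(2\tau)}$, data processing gives $a\le2\tau(b_{x,\pi}+1)$. Let $\mu'$ and $\mu''$ be $\mu$ conditioned on $\{z_r\le J\}$ and on $\{z_r>J\}$, respectively; terms of zero weight are omitted below. With $h_2$ the binary entropy function,
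\[
b_{x,\pi}=(1-a)D(\mu'\|W)+aD(\mu''\|W)-h_2(a).
\]
For $\mu''$, use \eqref{eq:dv} and $W(z_r)\le\Gamma_*$. For $\mu'$, use \eqref{eq:f} and \eqref{eq:pnorm}. This gives
\begin{align*}
\mu(\log z_r)-b_{x,\pi}&\le a\log\Gamma_*+(1-a)G+\tau\big(b_{x,\pi}+h_2(a)\big)+h_2(a)+2\eps\\
&\le G+CL\tau(b_{x,\pi}+1).
\end{align*}
In the last step we used $G\ge\log\eps-1$ and $h_2(a)\le a\log(1/\eps)+\eps$.

Since $z_r=g_\pi/B_0$, subtracting \eqref{eq:low} yields
\[
\mathrm{loss}(x,\pi)\le CL^4\sigma\big(b_{x,\pi}+1+\rho(x)\big)
\]
for regular $x$ and tame $\pi$. The remaining pairs were treated in parts 2) and 3). Taking expectations proves the lemma. \hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{GK} P. Gupta and P. R. Kumar, ``The capacity of wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 46, no. 2, 2000.
\bibitem{XK} L.-L. Xie and P. R. Kumar, ``A network information theory for wireless communication: Scaling laws and optimal operation,'' {\em IEEE Trans. Inf. Theory}, vol. 50, no. 5, 2004.
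\bibitem{JVK} A. Jovi\v ci\'c, P. Viswanath, and S. R. Kulkarni, ``Upper bounds to transport capacity of wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 50, no. 11, 2004.
\bibitem{AJV} S. Ahmad, A. Jovi\v ci\'c, and P. Viswanath, ``On outer bounds to the capacity region of wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 52, no. 6, 2006.
\bibitem{XK2} L.-L. Xie and P. R. Kumar, ``On the path-loss attenuation regime for positive cost and linear scaling of transport capacity in wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 52, no. 6, 2006.
\bibitem{OLT} A. \"Ozg\"ur, O. L\'ev\^eque, and D. N. C. Tse, ``Hierarchical cooperation achieves optimal capacity scaling in ad hoc networks,'' {\em IEEE Trans. Inf. Theory}, vol. 53, no. 10, 2007.
\bibitem{NGS} U. Niesen, P. Gupta, and D. Shah, ``On capacity scaling in arbitrary wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 55, no. 9, 2009.
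\bibitem{NGS2} U. Niesen, P. Gupta, and D. Shah, ``The balanced unicast and multicast capacity regions of large wireless networks,'' {\em IEEE Trans. Inf. Theory}, vol. 56, no. 5, 2010.
\bibitem{KGG} G. Kramer, M. Gastpar, and P. Gupta, ``Cooperative strategies and capacity theorems for relay networks,'' {\em IEEE Trans. Inf. Theory}, vol. 51, no. 9, 2005.
\bibitem{ZD} D. Zahavi and R. Dabora, ``On cooperation and interference in the weak interference regime,'' arXiv:1701.08337, 2017.
\bibitem{FMM} M. Franceschetti, M. D. Migliore, and P. Minero, ``The capacity of wireless networks: Information-theoretic and physical limits,'' {\em IEEE Trans. Inf. Theory}, vol. 55, no. 8, 2009.
\bibitem{LHA} A. Lozano, R. W. Heath, and J. G. Andrews, ``Fundamental limits of cooperation,'' {\em IEEE Trans. Inf. Theory}, vol. 59, no. 9, 2013.
\bibitem{HC} S.-N. Hong and G. Caire, ``Demystifying the scaling laws of dense wireless networks: No linear scaling in practice,'' arXiv:1404.6320, 2014.
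\bibitem{DMS} J. Du, M. M\'edard, and S. Shamai, ``Cost of local cooperation in hierarchical virtual MIMO transmission schemes,'' in {\em Proc. IEEE Inf. Theory Workshop}, 2016.
\bibitem{WO} X. Wu and A. \"Ozg\"ur, ``Cut-set bound is loose for Gaussian relay networks,'' arXiv:1606.01374, 2016.
\bibitem{LO} J. Liu and A. \"Ozg\"ur, ``Capacity upper bounds for the relay channel via reverse hypercontractivity,'' {\em IEEE Trans. Inf. Theory}, vol. 66, no. 9, 2020.
\bibitem{EGN} A. El Gamal, A. Gohari, and C. Nair, ``A strengthened cutset upper bound on the capacity of the relay channel and applications,'' arXiv:2101.11139, 2021.
\bibitem{BGMNW} M. Braverman, A. Garg, T. Ma, H. L. Nguyen, and D. P. Woodruff, ``Communication lower bounds for statistical estimation problems via a distributed data processing inequality,'' in {\em Proc. ACM STOC}, 2016.
\bibitem{HLPS} U. Hadar, J. Liu, Y. Polyanskiy, and O. Shayevitz, ``Communication complexity of estimating correlations,'' in {\em Proc. ACM STOC}, 2019.
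\bibitem{KEM} R. Koetter, M. Effros, and M. M\'edard, ``A theory of network equivalence---Part II: Multiterminal channels,'' {\em IEEE Trans. Inf. Theory}, vol. 60, no. 7, 2014.
\bibitem{FDTT} M. Franceschetti, O. Dousse, D. N. C. Tse, and P. Thiran, ``Closing the gap in the capacity of wireless networks via percolation theory,'' {\em IEEE Trans. Inf. Theory}, vol. 53, no. 3, 2007.
\bibitem{MMVW} B. M. Maggs, F. Meyer auf der Heide, B. V\"ocking, and M. Westermann, ``Exploiting locality for data management in systems of limited bandwidth,'' in {\em Proc. IEEE FOCS}, 1997.
\bibitem{Nelson} E. Nelson, ``The free Markoff field,'' {\em J. Funct. Anal.}, vol. 12, 1973.
\bibitem{Weissler} F. B. Weissler, ``Logarithmic Sobolev inequalities and hypercontractive estimates on the circle,'' {\em J. Funct. Anal.}, vol. 37, 1980.
\end{thebibliography}
\end{document}
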